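\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mC}{\mathrm{C}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mK}{\mathrm{K}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\mQ}{\mathrm{Q}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\Im m\,}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
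\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newtheorem{asum}{Assumption}
\newenvironment{pf}{\noindent\textbf{Proof:}\par}{\hfill$\Box$\par\medskip}

\title{\textbf{Spurious resonances in second kind integral}\\
\textbf{equations for composite scatterers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to the question whether the second kind single-trace
formulation of acoustic scattering by composite objects is always uniquely
solvable. It has real spurious resonances for an explicit coated ball, for
scatterers with junctions in two and three dimensions, and for generic
three-dimensional partitions. We then use a non-self-adjoint impedance to build
a second kind equation, with the same unknowns, that is uniquely solvable for
all Lipschitz partitions and all wave numbers. Up to a factor $k^\eps$, its
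inverse has the size of the physical solution operator.
\end{abstract}

\section*{Introduction}

Scattering by a homogeneous penetrable object is classically reduced to
M\"uller's boundary integral equation \cite{Muller}. In acoustics this equation
is a compact perturbation of the identity, and it is uniquely solvable at every
frequency \cite{KressRoach}. We are interested here in objects made of several
materials. They may have junctions, that is, points where three or more media
meet.

Claeys \cite{Claeys11} and Greengard \& Lee \cite{GreengardLee} extended the
second kind approach to such objects by letting layer potentials act on all
interfaces at once. Claeys, Hiptmair \& Spindler \cite{CHS15} recast the
formulation of \cite{Claeys11} in $L^2$, where it can be discretized with
discontinuous boundary elements. The same principle has been used for partly
impenetrable objects \cite{CHS18} and in electromagnetics
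\cite{CHS17,HelsingKarlsson,LeCools}. The acoustic operator is Fredholm of index
zero, so well-posedness and Galerkin convergence both depend on one question:
\emph{is it injective for every partition and all positive wave numbers?} This
was left open in \cite{Claeys11,CHS15}, with numerical evidence in its favour.
The uniqueness proofs known to us, such as that of \cite{HelsingKarlsson} for a
related system, concern homogeneous objects.

The first kind single-trace formulation \cite{Petersdorff} and the global
multi-trace formulation \cite{ClaeysHiptmair} are always uniquely solvable, and
the latter admits Calder\'on preconditioning. They are posed in fractional
Sobolev spaces and have a defect of their own. Already for one inclusion,
Hiptmair, Moiola \& Spence \cite{HMS} proved that the inverse of the first kind
operator can grow faster than any power of the frequency while the physical
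solution operator grows polynomially. They observed such \emph{spurious
quasi-resonances} numerically for M\"uller's equation too. Their remedy, for one
inclusion, is an overdetermined system.

Our main tool comes from domain decomposition. In \cite{ClaeysNSA}, Claeys
imposes transmission conditions across cross-points by an oblique exchange
operator attached to a coercive, non-self-adjoint impedance. He then factorizes
the inverse of the resulting equation through the projector onto Cauchy data
parallel to single traces. We carry this mechanism over to boundary integral
equations, with the following results.
\begin{itemize}
\item The kernel of the second kind operator is identified with that of a simple
volume operator, see Proposition \ref{Kernel}.
\item The answer to the question above is negative. A coated ball with
refractive indices $1,4,2$ has infinitely many spurious frequencies, see Theorem
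\ref{Ball}. Theorem \ref{Criterion} gives a criterion that covers junctions in
2D and 3D, and holds generically in 3D.
\item An oblique projector turns the local Calder\'on identities into a second
kind equation, on the single-trace space and in $L^2$, that is always uniquely
solvable, see Theorem \ref{WellPosed}.
\item The inverse of this equation is bounded above and below by a purely
physical quantity, up to a factor $k^\eps$, see Theorem \ref{Bound}.
\end{itemize}
We know of no earlier bound of the last type for composite scatterers. The
potential formula for our projector is due to Claeys \cite{Claeys11,Claeys21},
and complex wave numbers have been used before to regularize two-media
equations, see e.g.\ \cite{BDLT}. Unlike the remedy of \cite{HMS}, our equation
involves a product of two integral operators. We treat only the scalar problem
with constant principal coefficient, which is the setting of
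\cite{Claeys11,CHS15}, and we report no numerical experiments.

\section{Problem under study}

\subsection{Scattering problem}
We work in $\RR^d$ with $d=2$ or $3$, under the following standing hypothesis.

\begin{asum}\label{Geo}\quad\\
The sets $\Omega_0,\dots,\Omega_J$ are disjoint, non-empty Lipschitz open sets
with compact boundaries $\Gamma_j$, and their closures cover $\RR^d$. Only
$\Omega_0$ is unbounded. Each $\Omega_j$ carries a wave number $\kappa_j>0$.
\end{asum}

\noindent
We write $1_j$ for the indicator function of $\Omega_j$ and
$\Omega_j^c:=\RR^d\setminus\overline{\Omega}_j$. The scatterer is
$\Omega:=\Omega_0^c$ and the skeleton is $\Sigma:=\cup_j\Gamma_j$. Given a
solution $U_\inc$ of $\Delta U_\inc+\kappa_0^2U_\inc=0$ in $\RR^d$, we seek
$U\in H^1_\loc(\RR^d)$ such that
\begin{equation}\label{Pb}
\Delta U+\Big(\sum_j\kappa_j^2\,1_j\Big)U=0\quad\text{in }\RR^d,\qquad
U-U_\inc\ \text{outgoing}.
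\end{equation}
Outgoing refers to Sommerfeld's condition. We use the following classical
consequence of Rellich's lemma, unique continuation and the Fredholm
alternative, see \cite[Chap.~8]{ColtonKress}.
\begin{itemize}
\item[(U)] If $q\in L^\infty(\RR^d)$ is real and equals a positive constant
outside a ball, then for each compactly supported $F\in H^{-1}(\RR^d)$ the
equation $-\Delta V-qV=F$ has exactly one outgoing solution in $H^1_\loc$. It
depends continuously on $F$ when the support is fixed.
\end{itemize}

\subsection{Notation}
Duality pairings $\langle\cdot,\cdot\rangle$ are bilinear. We set
\begin{equation*}
k:=\max(1,\kappa_0,\dots,\kappa_J),\qquad \sigma:=\min_j\kappa_j/k,\qquad
\kappa_*:=e^{i\pi/4}k,
\end{equation*}
so that $\kappa_*^2=ik^2$. For the wave number $\kappa_*$, outgoing means of class
$H^1$ near infinity. We denote by $G_\kappa$ the convolution with
$\frac i4H_0^{(1)}(\kappa|x|)$ if $d=2$, and with $e^{i\kappa|x|}/(4\pi|x|)$ if
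$d=3$. We abbreviate $G_j:=G_{\kappa_j}$ and $G_*:=G_{\kappa_*}$. For an open
set $O$ we put
\begin{equation*}
\Vert V\Vert_{1,O}^2:=\Vert\nabla V\Vert_{L^2(O)}^2+k^2\Vert V\Vert_{L^2(O)}^2,
\end{equation*}
and $\Vert\cdot\Vert_{-1}$ is the norm dual to $\Vert\cdot\Vert_{1,\RR^d}$.
Functions given on a subset of $\RR^d$ are extended by zero.

\section{Trace spaces and Cauchy data}

Let $n_j$ be the normal pointing out of $\Omega_j$. The pair
$(V|_{\Gamma_j},\partial_{n_j}V|_{\Gamma_j})$ is denoted $\gamma^jV$ when taken
from $\Omega_j$, and $\gamma^j_cV$ when taken from $\Omega_j^c$. We write
$\gamma V:=(\gamma^jV)_j$. The multi-trace space is
\begin{equation*}
\sH:=\prod_{j=0}^JH^{1/2}(\Gamma_j)\times H^{-1/2}(\Gamma_j),
\end{equation*}
with elements $u=(u_j)_j$, $u_j=(v_j,p_j)$. The norm of $v_j$ is the least value
of $\Vert V\Vert_{1,\Omega_j}$ over its liftings $V$, the norm of $p_j$ is the
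dual norm, and $\Vert u\Vert^2:=\sum_j\Vert v_j\Vert^2+\Vert p_j\Vert^2$.

Let $\mathbb X$ consist of the tuples $(V|_{\Gamma_j})_j$ with
$V\in H^1(\RR^d)$, and let $\mathbb X^\circ$ be its polar set. The latter
contains the normal traces of all fields in $H(\mathrm{div},\RR^d)$. The
single-trace space is $\sX:=\mathbb X\times\mathbb X^\circ\subset\sH$. If $V$ is
locally $H^1$ with locally $L^2$ Laplacian in each subdomain, up to the
boundary, then $\gamma V\in\sX$ if and only if $V\in H^2_\loc(\RR^d)$.

We also need two spaces of square integrable traces:
\begin{equation*}
\begin{aligned}
\sH_1&:=\textstyle\prod_jH^1(\Gamma_j)\times L^2(\Gamma_j)\subset\sH,\\
\sL&:=\{u\in\textstyle\prod_jL^2(\Gamma_j)^2:\ v_j=v_l,\ p_j=-p_l\ \text{a.e. on }
\Gamma_j\cap\Gamma_l,\ j\neq l\}.
\end{aligned}
\end{equation*}
Almost every point of $\Sigma$ lies on exactly two of the $\Gamma_j$, with
opposite normals. Hence $\sL\simeq L^2(\Sigma)^2$, and elements of $\sX$ with
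square integrable components belong to $\sL$.

A pair $u_j$ defines a distribution by
$\langle\delta_ju_j,\varphi\rangle:=\langle p_j,\varphi\rangle-\langle
v_j,\partial_{n_j}\varphi\rangle$. We set $\delta u:=\sum_j\delta_ju_j$. By
polarity, $\delta u=0$ for $u\in\sX$. Let $\kappa>0$ or $\kappa=\kappa_*$. The
potential $\psi=G_\kappa\delta_ju_j$ is an outgoing solution of
$\Delta\psi+\kappa^2\psi=0$ off $\Gamma_j$, locally $H^1$ up to $\Gamma_j$ on both
sides. The jump relation and the representation formulas \cite{McLean} read
\begin{equation}\label{Green}
\gamma^j\psi-\gamma^j_c\psi=u_j,\qquad
G_\kappa\delta_j\gamma^jY=1_jY,\qquad
G_\kappa\delta_j\gamma_c^jZ=-(1-1_j)Z.
\end{equation}
Here $Y$ and $Z$ solve the Helmholtz equation with wave number $\kappa$ in
$\Omega_j$ and $\Omega_j^c$ respectively. They are locally $H^1$ up to the
boundary, and outgoing when their domain is unbounded. Such solutions define
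three spaces of Cauchy data:
\begin{equation*}
\begin{aligned}
\sC&:=\{(\gamma^jY_j)_j:\ Y_j\text{ has wave number }\kappa_j\text{ in }\Omega_j\},\\
\sC^c&:=\{(\gamma^j_cZ_j)_j:\ Z_j\text{ has wave number }\kappa_j\text{ in }\Omega_j^c\},\\
\sC_*&:=\{(\gamma^jY_j)_j:\ Y_j\text{ has wave number }\kappa_*\text{ in }\Omega_j\}.
\end{aligned}
\end{equation*}
Given $u$, we always write $\psi_j:=G_j\delta_ju_j$. By \eqref{Green}, the
Calder\'on operator $\mC u:=(\gamma^j\psi_j)_j$ is the projector onto $\sC$
parallel to $\sC^c$, and $(\Id-\mC)u=(-\gamma^j_c\psi_j)_j$. The same
construction with $G_*$ gives a projector $\mC_*$ onto $\sC_*$.

The next lemma restates the well-posedness of the transmission problem
\cite{Petersdorff,ClaeysHiptmair}. It is the continuous counterpart of the
direct sum used in \cite{ClaeysNSA}.

\begin{lem}\label{DirectSum}\quad\\
We have $\sH=\sX\oplus\sC$. The projector $\mP$ onto $\sC$ parallel to $\sX$ is
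bounded, and so is $\mQ:=\Id-\mP$.
\end{lem}
\begin{pf}
An element of $\sX\cap\sC$ is the trace of an outgoing solution of the
homogeneous problem, so it vanishes by (U). Given $u\in\sH$, choose boundedly
supported liftings $V_j\in H^1(\Omega_j)$ of the $v_j$. Let $W$ be given by (U)
for $q=\sum_j\kappa_j^21_j$ and
\begin{equation*}
\langle F,\varphi\rangle=\sum_j\Big(\langle p_j,\varphi\rangle-\int_{\Omega_j}
(\nabla V_j\cdot\nabla\varphi-\kappa_j^2V_j\varphi)\Big).
\end{equation*}
Then $Y=W+\sum_j1_jV_j$ satisfies $\gamma Y\in\sC$ and $u-\gamma Y\in\sX$, and it
depends continuously on $u$.
\end{pf}

\section{The second kind formulation and its kernel}

The operator of \cite{Claeys11,CHS15} is
\begin{equation}\label{DefA}
\mA u:=u-\gamma\Big(\sum_{j=0}^J\psi_j\Big),\qquad u\in\sX.
\end{equation}
If $U$ solves \eqref{Pb} and $u=\gamma U$, then \eqref{Green} gives
\begin{equation}\label{Repr}
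\psi_0=1_0U-U_\inc,\qquad \psi_j=1_jU\quad(j\geq1).
\end{equation}
Hence $\mA u=\gamma U_\inc$, which is the second kind single-trace formulation.
Its second kind structure comes from the differences
\begin{equation}\label{DefZ}
\Phi_j(u):=(G_*-G_j)\delta_ju_j.
\end{equation}
For $u$ in $\sH$ or in $\sL$, the distribution $\delta_ju_j$ lies in
$H^{-2}(\RR^d)$ and has compact support. Moreover
$(-\Delta-\kappa_j^2)\Phi_j(u)=(\kappa_*^2-\kappa_j^2)G_*\delta_ju_j\in L^2(\RR^d)$.
So $\Phi_j$ maps both spaces continuously into $H^2_\loc(\RR^d)$, and
$\gamma:H^2_\loc(\RR^d)\to\sX\cap\sH_1$ is compact. Since $\delta u=0$ on $\sX$,
we get $\mA=\Id+\gamma\sum_j\Phi_j$. This formula also defines $\mA$ on $\sL$. On
both spaces $\mA$ is a compact perturbation of the identity, and the two kernels
coincide.

\begin{prop}\label{Kernel}\quad\\
Define the compact operator $\mK$ on $L^2(\Omega)$ by
\begin{equation*}
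\mK w:=\sum_{j=1}^J(\kappa_0^2-\kappa_j^2)\,1_j\,G_jw.
\end{equation*}
Then $\dim\Ker(\mA)=\dim\Ker(\Id-\mK)$.
\end{prop}
\begin{pf}
Let $\mathscr Z$ be the space of tuples $(z_0,\dots,z_J)$ in $H^2_\loc(\RR^d)$
such that
\begin{equation*}
\sum_jz_j=0,\qquad \Delta z_j+\kappa_j^2z_j=0\ \text{in }\Omega_j^c,\qquad
z_j\ \text{outgoing for }j\geq1.
\end{equation*}
We first show that $\Ker(\mA)\simeq\mathscr Z$. For $u\in\sX$ define
\begin{equation}\label{Defz}
z_j:=-\psi_j\ \text{in }\Omega_j^c,\qquad z_j:=\sum_{l\neq j}\psi_l\ \text{in }\Omega_j.
\end{equation}
Then $\sum_jz_j=0$ almost everywhere, and the jump relation gives
$(\mA u)_j=\gamma^j_cz_j-\gamma^jz_j$. Therefore $\mA u=0$ if and only if
$z\in\mathscr Z$. If $z=0$, then $(\Id-\mC)u=0$, so $u\in\sX\cap\sC=\{0\}$.

Conversely, take $z\in\mathscr Z$, and set $e:=(\gamma^j_cz_j)_j\in\sC^c$ and
$u:=\mQ e\in\sX$. Since $u-e\in\sC$, formula \eqref{Green} gives $\psi_j=-z_j$ in
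$\Omega_j^c$. In $\Omega_j$ we then have
$\sum_{l\neq j}\psi_l=-\sum_{l\neq j}z_l=z_j$. So $z$ is the tuple \eqref{Defz}
attached to $u$, and the isomorphism is proved.

The conditions on $z_1,\dots,z_J$ mean that $z_j=G_j(1_jf)$ for a unique
$f\in L^2(\Omega)$. With $z_0=-\sum_{j\geq1}z_j$, the remaining condition is
\begin{equation*}
0=(\Delta+\kappa_0^2)z_0=f-\sum_{j\geq1}(\kappa_0^2-\kappa_j^2)G_j(1_jf)
\quad\text{in }\Omega.
\end{equation*}
The operator on the right is the transpose of $\Id-\mK$, so the Fredholm
alternative concludes the proof.
\end{pf}

\begin{remark}\label{TwoMedia}
Suppose that the $\kappa_j$ take at most two values, $\kappa_0$ and $\kappa$. If
$w=\mK w$, then $V=G_\kappa w$ is an outgoing solution of $\Delta V+qV=0$, where
$q=\kappa_0^2$ in the subdomains with wave number $\kappa$ and $q=\kappa^2$
elsewhere. By {\rm(U)}, $w=0$. Spurious resonances therefore require three
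distinct materials.
\end{remark}

\begin{remark}
The indirect approach of \cite{GreengardLee} represents the field in $\Omega_j$ as
$G_j\mu$, with one combination $\mu$ of single and double layers on $\Sigma$. If
$0\neq w=\mK w$, then $w$ is piecewise $H^2$ and solves $\Delta w+\kappa_0^2w=0$ in
each subdomain. So $\mu:=(-\Delta-\kappa_0^2)w$ is a non-zero combination of this
type, and $G_j\mu=w-(\kappa_0^2-\kappa_j^2)G_jw$ vanishes in $\Omega_j$ for every
$j$. The counterexamples below thus apply to this representation as well.
\end{remark}

\section{Spurious resonances}

\subsection{An explicit example}

\begin{thm}\label{Ball}\quad\\
Let $d=3$, $J=2$, $\Omega_1=\{|x|<\pi/2\}$ and $\Omega_2=\{\pi/2<|x|<3\pi/2\}$. If
$(\kappa_0,\kappa_1,\kappa_2)=(\omega,4\omega,2\omega)$ with $\omega$ an odd
positive integer, then $\Ker(\mA)\neq\{0\}$.
\end{thm}
\begin{pf}
Put $s=\omega|x|$ and $\tau=\sin(\omega\pi/2)=\pm1$. Define three functions of $s$
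by
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\Omega_1&\Omega_2&\Omega_0\\ \hline
f&\sin s&\sin s-2i\cos s&0\\
f_1&\sin s&\sin s-2i\cos s-\frac{i\tau}{2}\sin4s&-\tau e^{4is}\\
f_2&\sin s-i\tau\sin2s&\sin s-2i\cos s&\tau e^{2is}
\end{array}
\end{equation*}
At $s=\omega\pi/2$, both one-sided limits give $(f_1,f_1')=(\tau,0)$ and
$(f_2,f_2')=(\tau,2i\tau)$. At $s=3\omega\pi/2$, both give
$(f_1,f_1')=(-\tau,-4i\tau)$ and $(f_2,f_2')=(-\tau,-2i\tau)$. Hence $f_1,f_2$ are
$C^1$. They satisfy
\begin{equation*}
-f_1''-16f_1=-15f,\qquad -f_2''-4f_2=-3f.
\end{equation*}
Set $w=f/|x|$ and $V_j=f_j/|x|$. Each $V_j$ belongs to $H^2_\loc(\RR^3)$, is
outgoing for $\kappa_j$, and solves
$(-\Delta-\kappa_j^2)V_j=(\kappa_0^2-\kappa_j^2)w$. So
$V_j=(\kappa_0^2-\kappa_j^2)G_jw$. The table shows that $V_j=w$ in $\Omega_j$.
Thus $w=\mK w$, and Proposition \ref{Kernel} applies.
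\end{pf}

\subsection{General partitions}

The phenomenon does not depend on symmetry. When $\kappa_1$ is small and all
other wave numbers equal $\kappa_0$, the operator $\Id-\mK$ is singular for
values of $\kappa_0^2$ just below the real axis. We show that a third material
can push such a value across the axis.

Let $\lambda_*>0$ be an eigenvalue of
\begin{equation}\label{Eig}
-\Delta v=\lambda_*1_1v\ \text{ in }\RR^d,\qquad v=O(|x|^{2-d})\ \text{ at infinity}.
\end{equation}
Let $v_1,\dots,v_m$ be a real basis of the eigenspace, orthonormal in
$L^2(\Omega_1)$. We define
\begin{equation*}
\phi:=\sum_{a=1}^mv_a\ \im G_{\sqrt{\lambda_*}}(1_1v_a).
\end{equation*}
This function depends only on $\Omega_1$ and $\lambda_*$.

\begin{thm}\label{Criterion}\quad\\
Assume that $\int_{\Omega_j}\phi\neq0$ for some $j\geq2$. Then for every
sufficiently small $\kappa_1>0$ there are pairwise distinct real wave numbers
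$\kappa_0,\kappa_2,\dots,\kappa_J>\kappa_1$ such that $\Ker(\mA)\neq\{0\}$.
\end{thm}
\begin{pf}
\emph{Step 1: reduction to a ball.} Let $O\supset\overline\Omega$ be a ball of
radius $R$. For $t>0$, let $\Lambda_t$ be the Dirichlet-to-Neumann map on
$\partial O$ for outgoing solutions with wave number $t$ outside $O$. Let
$\Lambda_0$ be the one for harmonic functions that are $O(|x|^{2-d})$. On
$H^1(O)$ set
\begin{equation*}
a_t(v,v'):=\int_O(\nabla v\cdot\nabla\overline{v'}-t^2v\overline{v'})
-\langle\Lambda_tv,\overline{v'}\rangle.
\end{equation*}
On spherical harmonics of degree $n$, the operator $\Lambda_t-\Lambda_0$ acts as
multiplication by $tH^{(1)}_{\nu-1}(tR)/H^{(1)}_\nu(tR)$, where $\nu=n+d/2-1$. By
Nicholson's formula \cite[\S13.73]{Watson}, $|H_\nu^{(1)}|$ increases with $|\nu|$,
so this multiplier has modulus at most $t$ when $\nu\geq1/2$. For $\nu=0$ it is
$O(1/|\log t|)$. Hence $a_t\to a_0$ in norm as $t\to0$.

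Furthermore $\im a_t(v,v)\leq0$. The form $a_0$ is hermitian, and it becomes
coercive after adding the scalar product of $L^2(\Omega_1)$. For $t>0$ and
$w\in L^2(\Omega)$, the identity $a_t(v,v')=\int w\overline{v'}$ holds for all $v'$
exactly when $v=G_tw$ in $O$.

\emph{Step 2: a holomorphic family.} Choose distinct non-zero real numbers
$\theta_2,\dots,\theta_J$ with $\sum_{j\geq2}\theta_j\int_{\Omega_j}\phi>0$. For
$(\lambda,\eps)\in\mathbb C^2$ near $(\lambda_*,0)$ we take
\begin{equation*}
\kappa_0^2=\lambda,\qquad\kappa_1=t,\qquad\kappa_j^2=\lambda+\eps\theta_j\ \ (j\geq2),
\qquad \mathrm N:=\sum_{j\geq2}\theta_j1_jG_j.
\end{equation*}
The operator $\mathrm N$ on $L^2(\Omega)$ is holomorphic in $(\lambda,\eps)$. The
equation $w=\mK w$ reads $(\Id+\eps\mathrm N)w=(\lambda-t^2)1_1G_tw$. Consider
\begin{equation*}
b(v,v'):=a_t(v,v')-(\lambda-t^2)\int_\Omega
\big[(\Id+\eps\mathrm N)^{-1}(1_1v)\big]\,\overline{v'}.
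\end{equation*}
Suppose that $t>0$ and that $b(v,\cdot)=0$ with $v\neq0$. Then
$w:=(\lambda-t^2)(\Id+\eps\mathrm N)^{-1}(1_1v)$ satisfies $G_tw=v$, so
$0\neq w=\mK w$. It therefore suffices to make $b$ singular with $\lambda$ real
and $\eps$ real and non-zero.

\emph{Step 3: reduction to a matrix.} At $(\lambda,\eps,t)=(\lambda_*,0,0)$ the form
$b$ is hermitian and Fredholm, with kernel $E=\mathrm{span}(v_a)$. It is thus
invertible on a closed complement of $E$, and remains so for nearby parameters.
Eliminating this complement gives an $m\times m$ Schur complement
$F(\lambda,\eps,t)$, which is singular exactly when $b$ is. It is holomorphic in
$(\lambda,\eps)$ and converges uniformly to $F(\lambda,\eps,0)$ as $t\to0$. The two
off-diagonal blocks of $b$ vanish at $(\lambda_*,0,0)$, so
\begin{equation*}
\begin{aligned}
&F(\lambda,\eps,0)=-(\lambda-\lambda_*)\Id+\eps M+O(|\lambda-\lambda_*|^2+|\eps|^2),\\
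&M_{aa'}:=\lambda_*\sum_{j\geq2}\theta_j\int_{\Omega_j}v_a\,G_{\sqrt{\lambda_*}}(1_1v_{a'}).
\end{aligned}
\end{equation*}
We have $\im\mathrm{tr}(M)=\lambda_*\sum_{j\geq2}\theta_j\int_{\Omega_j}\phi>0$. So $M$
has an eigenvalue $\zeta_0$ with $\im\zeta_0>0$.

\emph{Step 4: crossing the real axis.} Fix a small $r>0$. By Rouch\'e's theorem,
for small $|\eps|$ and $t$ the function $\det F(\cdot,\eps,t)$ has exactly $m$ zeros
in $|\lambda-\lambda_*|<r$, counted with multiplicity, and none on the boundary
circle. These zeros depend continuously on $\eps$. Let $h(\eps,t)$ be the largest
of their imaginary parts.

As $\eps\to0$, the function $\eps^{-m}\det F(\lambda_*+\eps\zeta,\eps,0)$ converges
locally uniformly to $\det(M-\zeta\,\Id)$. By Hurwitz's theorem we can fix a small
$\eps_1>0$ with $h(\eps_1,0)>0$. By the same theorem, $h(\eps_1,t)>0$ for all small
$t>0$.

Now take $\eps=0$, $t>0$, and a null vector $v$ of $b$. Then
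$v=(\lambda-t^2)G_t(1_1v)$, so $1_1v\neq0$, and
\begin{equation*}
\im\lambda\ \Vert v\Vert_{L^2(\Omega_1)}^2=\im a_t(v,v)\leq0.
\end{equation*}
A real $\lambda$ is excluded by (U). Hence $h(0,t)<0$. The intermediate value
theorem gives $\eps\in(0,\eps_1)$ with $h(\eps,t)=0$. For this $\eps$, one of the
zeros $\lambda$ is real.
\end{pf}

\begin{example}[Junctions]\label{Junction}
Let $\Omega_1$ be the unit ball and write $r=|x|$.

For $d=3$ take $\lambda_*=\pi^2/4$. The eigenspace is spanned by the positive
function $v$ equal to $\sin(\pi r/2)/r$ for $r<1$ and to $1/r$ for $r>1$. The
function $\im G_{\pi/2}(1_1v)$ is a radial entire solution that is positive at the
origin. So for $r>1$, $\phi$ is a positive multiple of $\sin(\pi r/2)/r^2$.

For $d=2$ take $\lambda_*=\kappa^2$, where $\kappa\approx2.405$ is the first zero of
the Bessel function $J_0$. The eigenfunctions are $J_1(\kappa r)$ for $r<1$ and
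$J_1(\kappa)/r$ for $r>1$, multiplied by $\cos\vartheta$ or $\sin\vartheta$. By
Graf's addition formula, $\phi$ is a positive multiple of $J_1(\kappa r)/r$ for
$r>1$. The first positive zero of $J_1$ exceeds $3.83>3\kappa/2$.

In both dimensions $\phi>0$ for $1<r<3/2$, so Theorem \ref{Criterion} applies to
any $\Omega_2$ contained in this shell. The half coating
$\Omega_2=\{1<r<3/2,\ x_1>0\}$ gives a scatterer with junctions.
\end{example}

\noindent
In three dimensions the criterion holds generically.

\begin{cor}\quad\\
Let $d=3$ and $J\geq2$, and assume that $\Omega_1^c$ is connected. There are smooth
diffeomorphisms, arbitrarily close to the identity and fixing $\Omega_1$, that map
the partition to one satisfying the hypothesis of Theorem \ref{Criterion}. This
hypothesis then persists under all sufficiently small $C^1$ deformations.
\end{cor}
\begin{pf}
Problem \eqref{Eig} is the eigenvalue problem for the Newton potential on
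$L^2(\Omega_1)$, which is compact and has a positive kernel. Its smallest
$\lambda_*=\kappa^2$ is therefore simple, with an eigenfunction $v$ that is positive
in $\RR^3$. Put $z=G_\kappa(1_1v)$. The function $\im z$ is real analytic in $\RR^3$.

Suppose that $\im z\equiv0$. Then $z$ is real and outgoing, so it vanishes in the
connected set $\Omega_1^c$ by Rellich's lemma. This gives
\begin{equation*}
\int_{\Omega_1}v^2=\int_{\RR^3}v\,(-\Delta-\kappa^2)z
=\int_{\Omega_1}z\,(-\Delta-\kappa^2)v=0,
\end{equation*}
which is absurd. Hence $\phi=v\,\im z$ does not vanish identically on any open set.

Since $\Omega_1^c$ is connected and unbounded, $\Gamma_2$ has a point outside
$\overline\Omega_1$. Near it, write $\Omega_2=\{x_3<g(x')\}$. For each small test
function $\eta$, a diffeomorphism supported near this point replaces $g$ by
$g+\eta$. It adds $\int\!\int_{g(x')}^{g(x')+\eta(x')}\phi\,dx_3\,dx'$ to
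$\int_{\Omega_2}\phi$. If the sum were zero for all small $\eta$, differentiation in
$\eta$ would give $\phi(x',g(x')+\eta(x'))=0$ for all small $\eta$. Then $\phi$ would
vanish on an open set, which we have excluded.

Finally, the Newton potential on $\Omega_1$ varies continuously in
Hilbert--Schmidt norm under deformations. So do its simple eigenpair and,
consequently, $\int_{\Omega_2}\phi$.
\end{pf}

\section{Oblique projection onto single traces}

We turn to the remedy. The space $\sC_*$ is the graph of the subdomain-wise
Dirichlet-to-Neumann map $\mT$ of an absorbing medium. If
$\gamma Y=(v,\mT v)\in\sC_*$, then
\begin{equation}\label{Imp}
\langle\mT v,\overline v\rangle=\sum_j\Vert\nabla Y\Vert_{L^2(\Omega_j)}^2
-ik^2\Vert Y\Vert_{L^2(\Omega_j)}^2.
\end{equation}
So $e^{i\pi/4}\mT$ is a coercive, non-self-adjoint impedance in the sense of
\cite{ClaeysNSA}. Let $\mR$ be the inclusion of $\mathbb X$ in the space of
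Dirichlet multi-traces. The projection of $(v,p)$ onto $\sX$ parallel to $\sC_*$
has Dirichlet component $\mR(\mR^*\mT\mR)^{-1}\mR^*(\mT v-p)$. This is the type of
skeleton solve that defines the oblique exchange operator of \cite{ClaeysNSA}.
For our impedance it is given by layer potentials, as in
\cite{Claeys11,Claeys21}, and no inversion is needed.

\begin{lem}\label{Proj}\quad\\
The operator $\mQ_*u:=u-\gamma G_*\delta u$ is the projector of $\sH$ onto $\sX$
parallel to $\sC_*$, and $\Vert\mQ_*\Vert\leq6$. It maps $\sH_1$ continuously into
$\sL$.
\end{lem}
\begin{pf}
We have $\mQ_*=\Id$ on $\sX$ because $\delta u=0$ there, and $\mQ_*=0$ on $\sC_*$ by
\eqref{Green}. Clearly $u-\mQ_*u\in\sC_*$. It remains to see that $\mQ_*u\in\sX$, and
we may assume that only $u_j$ is non-zero. With $\psi=G_*\delta_ju_j$, the
components of $-\mQ_*u$ are $\gamma^j_c\psi$ and $\gamma^l\psi$ for $l\neq j$. Extend
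$\psi|_{\Omega_j^c}$ to a function of $H^1(\RR^d)$, and $\nabla\psi|_{\Omega_j^c}$ to
a field of $H(\mathrm{div},\RR^d)$. All these components are traces of the two
extensions, so $\mQ_*u\in\sX$.

For the bound, let $Y=G_*\delta u$ in each subdomain, and let $V$ be made of the
minimal liftings of the $v_j$. Since $u-\gamma Y\in\sX$, the function $W=Y-V$
belongs to $H^1(\RR^d)$, and
\begin{equation*}
\int_{\RR^d}(|\nabla W|^2-ik^2|W|^2)=\sum_j\Big(\langle p_j,\overline W\rangle-
\int_{\Omega_j}(\nabla V\cdot\nabla\overline W-ik^2V\overline W)\Big).
\end{equation*}
The left side has modulus at least $\Vert W\Vert_{1,\RR^d}^2/\sqrt2$, and the right
side at most $\sqrt2\Vert u\Vert\Vert W\Vert_{1,\RR^d}$. Hence
$\Vert W\Vert_{1,\RR^d}\leq2\Vert u\Vert$ and
$\sum_j\Vert Y\Vert^2_{1,\Omega_j}\leq9\Vert u\Vert^2$. Green's formula gives
\begin{equation}\label{TraceBound}
\Vert\gamma^jY\Vert\leq\sqrt2\,\Vert Y\Vert_{1,\Omega_j}
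\end{equation}
for any solution with wave number $\kappa_*$. So $\Vert\mQ_*\Vert\leq1+3\sqrt2\leq6$.

The last claim follows from two results on Lipschitz domains. First, layer
potentials map $H^1(\Gamma_j)\times L^2(\Gamma_j)$ continuously into $H^{3/2}_\loc$
on either side of $\Gamma_j$ \cite[Thm.~2.15]{CGLS}. By the regularity of
\eqref{DefZ}, this also holds for $\kappa_*$. Second, on a bounded Lipschitz domain
$O$ the Cauchy trace is continuous from $\{V\in H^{3/2}(O):\Delta V\in L^2(O)\}$ to
$H^1(\partial O)\times L^2(\partial O)$ \cite[\S2]{GesztesyMitrea}. Thus $\mQ_*$ maps
$\sH_1$ continuously into $\sX\cap\sH_1\subset\sL$.
\end{pf}

\noindent
Absorption makes $\sC_*$ transverse to a second subspace.

\begin{lem}\label{Transverse}\quad\\
We have $\sC^c\cap\sC_*=\{0\}$.
\end{lem}
\begin{pf}
Let $(v_j,p_j)=\gamma^jY=\gamma^j_cZ$, with $Y$ and $Z$ as in the definitions of
$\sC_*$ and $\sC^c$. Green's formula in $\Omega_j$ gives
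$\im\langle p_j,\overline{v}_j\rangle=-k^2\Vert Y\Vert_{L^2(\Omega_j)}^2$. Green's
formula in $\Omega_j^c$ shows that the same quantity is the flux radiated by $Z$.
This flux is non-negative, and it is zero if $j=0$. Hence $Y=0$.
\end{pf}

\section{Resonance-free formulation}

By \eqref{Repr}, the trace $u=\gamma U$ of the solution to \eqref{Pb} satisfies
$(\Id-\mC)u=f$, where $f:=(\gamma^0U_\inc,0,\dots,0)$. We project this identity
onto $\sX$ and obtain
\begin{equation}\label{New}
\mB u=\mQ_*f,\qquad\text{where}\quad\mB:=\mQ_*(\Id-\mC):\sX\to\sX.
\end{equation}
Set $\mD:=\mC_*-\mC$. By \eqref{DefZ} we have $\mD u=(\gamma^j\Phi_j(u))_j$, so $\mD$ is
compact from $\sH$ to $\sH_1$ and from $\sL$ to $\sH_1$.

\begin{thm}\label{WellPosed}\quad\\
Under Assumption \ref{Geo}, we have $\mB=\Id+\mQ_*\mD$. This operator is a compact
perturbation of the identity and an isomorphism, both on $\sX$ and on $\sL$. In
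either space the only solution to \eqref{New} is $\gamma U$.
\end{thm}
\begin{pf}
Lemma \ref{Proj} gives $\mQ_*=\Id$ on $\sX$ and $\mQ_*\mC_*=0$. Hence
$\mB=\Id+\mQ_*\mD$. The operator $\mQ_*\mD$ is compact on $\sX$ and on $\sL$, and it
maps both spaces into $\sX\cap\sL$. So it suffices to prove injectivity on $\sX$.

If $\mB u=0$, then $(\Id-\mC)u\in\sC^c\cap\sC_*$, which is trivial by Lemma
\ref{Transverse}. Thus $u\in\sX\cap\sC$, and $u=0$ by Lemma \ref{DirectSum}. Finally,
$\gamma U$ solves \eqref{New}, and it lies in $\sX\cap\sL$ because
$U\in H^2_\loc(\RR^d)$.
\end{pf}

\begin{remark}
The self-adjoint Yukawa impedance of \cite{Claeys21}, with $\kappa_*=i\tau$ and
$\tau>0$ fixed, would not work here. The operator $\Id-\mC$ maps $\sX$ bijectively
onto $\sC^c$, so $\Ker(\mB)\simeq\sC^c\cap\sC_*$. The component $j=0$ of this
intersection is non-trivial whenever
$(-\Delta+\tau^2)Z=(\kappa_0^2+\tau^2)(1-1_0)Z$ has a non-zero solution in
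$H^1(\RR^d)$. This compact self-adjoint eigenvalue problem has solutions for
infinitely many $\kappa_0>0$.
\end{remark}

\section{Estimate of the inverse}

We first make Lemma \ref{Transverse} quantitative. In this section, $C$ denotes
constants that depend only on the partition, on a lower bound for $\sigma$, and on
the exponent $\eps$ below.

We use the standard bound for the free resolvent, see e.g.\ \cite{CWMonk}. For a
ball $O$ and $\kappa\in[\sigma k,k]$, it states that
$\Vert G_\kappa g\Vert_{1,O}\leq C\Vert g\Vert_{L^2}$ when $g$ is supported in $O$.
Applying it on a larger ball, with a cut-off, we obtain by duality
\begin{equation}\label{Free}
\Vert G_\kappa F\Vert_{L^2(O)}\leq C\Vert F\Vert_{-1}\qquad
\text{if }\mathrm{supp}(F)\subset O.
\end{equation}

\begin{prop}\label{Angle}\quad\\
For every $\eps>0$ there is a constant $C$ such that
\begin{equation*}
\Vert e\Vert\leq Ck^\eps\Vert e-c\Vert\qquad\forall e\in\sC^c,\ \forall c\in\sC_*.
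\end{equation*}
\end{prop}
\begin{pf}
Both spaces are products, so we fix $j$ and write $\kappa=\kappa_j$. Let
$c_j=\gamma^jY$, $e_j=\gamma^j_cZ$ and $(v,p)=c_j-e_j$. Let $V$ be the minimal
lifting of $v$ in $\Omega_j$. The function $W$ equal to $Y-V$ in $\Omega_j$ and to $Z$
in $\Omega_j^c$ belongs to $H^1_\loc(\RR^d)$. It satisfies
\begin{equation}\label{EqW}
\begin{aligned}
&(-\Delta-\kappa^2)W=F':=F+(ik^2-\kappa^2)1_jW,\\
&\langle F,\varphi\rangle:=\langle p,\varphi\rangle-\int_{\Omega_j}
(\nabla V\cdot\nabla\varphi-ik^2V\varphi).
\end{aligned}
\end{equation}
Set
\begin{equation*}
\nu:=\Vert v\Vert+\Vert p\Vert,\qquad\alpha:=\Vert W\Vert_{1,\Omega_j},\qquad
\beta:=k\Vert W\Vert_{L^2(\Omega_j)}.
\end{equation*}
Then $|\langle F,\varphi\rangle|\leq\nu\Vert\varphi\Vert_{1,\Omega_j}$ and
$\Vert F'\Vert_{-1}\leq\nu+\sqrt2\beta$. Test \eqref{EqW} with $\overline W$, on a large
ball if $j\geq1$, and take imaginary parts. The radiated flux has the same sign as
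the absorption term, so
\begin{equation}\label{Absorb}
\beta^2\leq\nu\alpha.
\end{equation}

\emph{Step 1: a global bound.} We construct $\widetilde W\in H^1(\RR^d)$, equal to $W$
in $\Omega_j$, such that
\begin{equation}\label{Global}
\Vert\widetilde W\Vert_{L^2(\RR^d)}+\Vert(\Delta+\kappa^2)\widetilde W\Vert_{-1}
\leq C(\nu+\beta).
\end{equation}
Fix a ball $O$ and $\chi\in C_c^\infty(O)$ with $\chi=1$ near $\overline\Omega$. We have
\begin{equation}\label{Comm}
(-\Delta-\kappa^2)(\chi W)=\chi F'-2\,\mathrm{div}(W\nabla\chi)+W\Delta\chi.
\end{equation}
The norm $\Vert\cdot\Vert_{-1}$ of the right side is at most
$C(\nu+\beta+\Vert W\Vert_{L^2(\mathrm{supp}\nabla\chi)})$.

If $j\geq1$, then $W=G_\kappa F'$, so \eqref{Free} gives
$\Vert W\Vert_{L^2(O)}\leq C(\nu+\beta)$. We take $\widetilde W=\chi W$.

If $j=0$, then $\mathrm{supp}\nabla\chi\subset\Omega_0$ and
$\Vert W\Vert_{L^2(\Omega_0)}\leq\beta$. The compactly supported function $\chi W$ is
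the image under $G_\kappa$ of the right side of \eqref{Comm}. So \eqref{Free} gives
$\Vert\chi W\Vert_{L^2}\leq C(\nu+\beta)$. We take $\widetilde W=W$.

\emph{Step 2: frequency splitting.} Write $\widetilde W=W^\flat+W^\sharp$, where the
Fourier transforms of the two terms are supported in $|\xi|\leq2k$ and
$|\xi|\geq2k$. On the second set $|\xi|^2-\kappa^2\geq\frac35(|\xi|^2+k^2)$. Hence
\eqref{Global} gives $\Vert W^\sharp\Vert_{1,\RR^d}\leq C(\nu+\beta)$.

Fix an integer $n\geq\max(2,2/\eps)$. The low frequency part satisfies
\begin{equation*}
\Vert W^\flat\Vert_{L^2(\Omega_j)}\leq\beta/k+\Vert W^\sharp\Vert_{L^2}\leq C(\nu+\beta)/k,
\qquad\Vert W^\flat\Vert_{H^n(\RR^d)}\leq Ck^n(\nu+\beta).
\end{equation*}
Here and in the next line, Sobolev norms are unweighted. Since $\Omega_j$
satisfies the cone condition, the interpolation inequality \cite[Thm.~5.2]{Adams}
yields
\begin{equation*}
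\Vert W^\flat\Vert_{H^1(\Omega_j)}\leq C\Vert W^\flat\Vert_{L^2(\Omega_j)}^{1-1/n}
\Vert W^\flat\Vert_{H^n(\Omega_j)}^{1/n}\leq Ck^{1/n}(\nu+\beta).
\end{equation*}
Altogether $\alpha\leq Ck^{1/n}(\nu+\beta)$.

\emph{Step 3: conclusion.} Inserting \eqref{Absorb} gives
$\alpha\leq Ck^{1/n}(\nu+\sqrt{\nu\alpha})$, hence $\alpha\leq Ck^{2/n}\nu$. By
\eqref{TraceBound}, $\Vert c_j\Vert\leq\sqrt2(\alpha+\nu)$. Finally
$\Vert e_j\Vert\leq\Vert c_j\Vert+\nu$, and we sum the squares over $j$.
\end{pf}

\noindent
We compare $\mB^{-1}$ with the quantity
\begin{equation*}
\rho:=\sup_{e\in\sC^c\setminus\{0\}}\frac{\Vert\mQ e\Vert}{\Vert e\Vert}\leq1+\Vert\mP\Vert.
\end{equation*}
An element $e\in\sC^c$ collects the traces of incident fields emitted inside the
subdomains, and $\mQ e$ is the trace of the resulting total field. So $\rho$
depends only on the physical problem. The factorization below is modelled on the
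one in \cite{ClaeysNSA}.

\begin{thm}\label{Bound}\quad\\
For each $g\in\sX$ there is a unique $\mS g\in\sC^c$ with $g-\mS g\in\sC_*$, and
$\mB^{-1}=\mQ\,\mS$. For every $\eps>0$, in the operator norm of $\sX$,
\begin{equation*}
\rho/6\ \leq\ \Vert\mB^{-1}\Vert\ \leq\ Ck^\eps\rho.
\end{equation*}
The constant $C$ depends only on $\eps$, the partition and a lower bound for $\sigma$.
\end{thm}
\begin{pf}
Let $u=\mB^{-1}g$ and $e=(\Id-\mC)u\in\sC^c$. Since $g=\mQ_*e$, we have $g-e\in\sC_*$.
By Lemma \ref{Transverse}, $e$ is the only element of $\sC^c$ with this property.
Since $u\in\sX$ and $u-e\in\sC$, we get $u=\mQ e$, which is the factorization.
Proposition \ref{Angle} with $c=e-g$ gives $\Vert e\Vert\leq Ck^\eps\Vert g\Vert$, and
the upper bound follows.

For the lower bound, take any $e\in\sC^c$ and set $u=\mQ e$. Then $(\Id-\mC)u=e$, so
$\mB u=\mQ_*e$. By Lemma \ref{Proj},
$\Vert\mQ e\Vert\leq6\Vert\mB^{-1}\Vert\Vert e\Vert$.
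\end{pf}

\begin{remark}
Along any sequence of frequencies with $\sigma$ bounded below, $\Vert\mB^{-1}\Vert$
grows polynomially if and only if $\rho$ does. So \eqref{New} has no spurious
quasi-resonances, whatever the partition. For example, consider a smooth inclusion
with positive curvature and a fixed ratio $\kappa_1/\kappa_0<1$. Then
$\Vert\mP\Vert$, and hence $\Vert\mB^{-1}\Vert$, grows polynomially by
\cite{MoiolaSpence}. The inverse of the first kind operator grows faster than any
power of $k$ along a sequence of frequencies \cite{HMS}.
\end{remark}

\section{Discretization}

We finish by checking that the two factors of $\mQ_*\mD$ can be discretized
separately. Let $\pi_n$ be $L^2$-orthogonal projectors onto finite dimensional
subspaces of $\sL$, for instance discontinuous piecewise polynomials on $\Sigma$.
Let $\pi_n'$ be bounded finite rank operators on $\sH_1$. Assume that both
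sequences converge strongly to the identity. No compatibility between them is
required.

\begin{cor}\quad\\
Fix the partition and the wave numbers, and let $u=\gamma U$. For $n$ large enough,
the equation $u_n+\pi_n\mQ_*\pi_n'\mD u_n=\pi_n\mQ_*f$ has a unique solution
$u_n\in\mathrm{Range}(\pi_n)$. Its condition number in $\sL$ is bounded
independently of $n$, and with $C$ independent of $n$,
\begin{equation*}
\Vert u-u_n\Vert_{\sL}\leq C\big(\Vert u-\pi_nu\Vert_{\sL}
+\Vert\mD u-\pi_n'\mD u\Vert_{\sH_1}\big).
\end{equation*}
\end{cor}
\begin{pf}
The operator $\mD:\sL\to\sH_1$ is compact, and $\pi_n\mQ_*\pi_n'$ converges strongly to
$\mQ_*:\sH_1\to\sL$. So $\mB_n:=\Id+\pi_n\mQ_*\pi_n'\mD$ converges to $\mB$ in the
operator norm of $\sL$. By Theorem \ref{WellPosed}, $\mB_n$ and $\mB_n^{-1}$ are
uniformly bounded for large $n$. The equation forces $u_n\in\mathrm{Range}(\pi_n)$,
and the estimate follows from
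$\mB_n(u-u_n)=(u-\pi_nu)+\pi_n\mQ_*(\pi_n'-\Id)\mD u$.
\end{pf}

\end{document}
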